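# Margin-adaptive resampling penalties require negative weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arlot (2009) conjectured that resampling penalties attain fast rates for general empirical risk minimization under the margin condition. Arlot and Bartlett (2011) asked whether they also adapt to a margin that varies with the model. We show that the answer depends on the sign of the resampling weights. With any of the five classical schemes, bootstrap included, and any fixed multiplicative constant, the procedure can select a classifier whose error tends to one on noiseless data. When the weights take negative values, the same procedure satisfies a non-asymptotic oracle inequality with fast rates, for every bounded contrast and every collection of models. In classification, one refit per model with a quarter of the labels flipped is enough. For nested models we obtain leading constant exactly one, and adaptation to local margins up to logarithmic factors. Finally, on Vapnik–Chervonenkis classes of dimension $D$, the bootstrap is repaired by adding a term of order $D\ln(en/D)/n$.

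## 1. Introduction

Penalization selects a model by adding to its empirical risk an estimate of the optimism of that risk. Efron (1983) proposed to estimate the optimism by the bootstrap. Arlot (2009) extended the method to exchangeable non-negative weights, under the name Resampling Penalization (RP), and proved that it is asymptotically optimal for regressograms. Navarro and Saumard (2017) treated the $V$-fold version for linear models with strongly localized bases. These proofs rely on the linear structure of the models.

The motivation for RP was broader. In classification, the margin condition of Mammen and Tsybakov (1999) allows rates faster than $n^{-1/2}$. Global Rademacher and bootstrap complexities miss these rates (Koltchinskii, 2001; Bartlett, Boucheron and Lugosi, 2002; Fromont, 2007). Local complexities reach them, at the cost of a fixed-point computation with several large constants (Bartlett, Bousquet and Mendelson, 2005; Koltchinskii, 2006). Arlot (2009, Section 7.2) conjectured that RP has the simplicity of the former and the rates of the latter. Arlot and Bartlett (2011, Section 6.1) raised the same question for *strong margin adaptivity*, where each model has its own margin condition.

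This paper answers both questions, without any structural assumption on the models. The deciding quantity is the mean negative part $w$ of the weights.

- If $w>0$, RP with any constant $C>1/w$ satisfies a margin-adaptive oracle inequality (Theorem 1). It yields a simple classifier attaining Tsybakov's minimax rates adaptively (Theorem 2).
- For nested models, RP with suitable signed weights is strongly margin adaptive up to logarithmic factors (Theorem 3).
- For the classical weights, which have $w=0$, the conjecture is false (Theorem 4). On Vapnik–Chervonenkis (VC) classes, it becomes true for the bootstrap and related schemes after an additive correction of the order of the noiseless rate (Theorem 5).

Section 2 defines the procedure and Section 3 states the positive results. Section 4 compares the weights. Implementation is considered in Section 5 and related work in Section 6. All proofs are in Section 7.

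## 2. The Resampling Penalization procedure

### 2.1. Framework

Let $Z_1,\dots,Z_n$ be independent with distribution $P$, where $n\ge2$, and let $P_n$ be their empirical measure. The contrast $\gamma(t,z)$ takes values in $[0,1]$, and $s$ minimizes $P\gamma(t)$ over all predictors. Put
$$\ell(t)=P(\gamma(t)-\gamma(s)),\qquad V(t)=\operatorname{var}_P(\gamma(t)-\gamma(s)).$$

We are given a finite collection of models $(S_m)_{m\in\mathcal M}$, and we write $\ell_m=\inf_{S_m}\ell$. For measurability, models are at most countable. We assume that the empirical minimizers below exist, which is automatic for the 0–1 loss. Ties are broken by any measurable rule.

Let $\hat s_m$ minimize $P_n\gamma$ over $S_m$. Up to a centered term that does not depend on $m$, the ideal penalty is
$$\operatorname{pen}_{\rm id}(m)=(P-P_n)(\gamma(\hat s_m)-\gamma(s)).$$

The margin condition, with parameters $h,\alpha\in(0,1]$, reads

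**(Am)** $\quad P\big[(\gamma(t)-\gamma(s))^2\big]\le(\ell(t)/h)^\alpha$ for all $t\in\bigcup_mS_m$.

In binary classification, $z=(x,y)$, $\gamma(t,z)=\mathbf 1_{t(x)\ne y}$, and the left-hand side is $\mathbb P(t(X)\ne s(X))$. If $S_m$ has VC dimension at most $D_m$, with $D_m\ge1$, we put $H_m=D_m(1+\ln_+(n/D_m))$.

Throughout, $L$ denotes an absolute constant that may change from line to line. The $\varepsilon_i$ are independent Rademacher signs, and $R_nu=n^{-1}\sum_i\varepsilon_iu(Z_i)$.

### 2.2. Resampling weights

A weight vector is an integrable $W\in\mathbb R^n$, independent of the data, whose average $\overline W$ has expectation one. It need not be exchangeable, and it may be deterministic. Put
$$P_n^W=\frac1n\sum_{i=1}^nW_i\delta_{Z_i},\qquad w=\frac1n\sum_{i=1}^n\mathbb E\max(-W_i,0).$$

The five schemes of Arlot (2009) all have $w=0$. They are the bootstrap (Efr), independent weights uniform on $\{0,2\}$ (Rad), independent Poisson weights (Poi), half-sampling (Rho) and leave-one-out (Loo). We add two schemes.

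- **Flip($\delta$)**, $0<\delta<1/2$. The weight is $-1/(1-2\delta)$ on a set $J$ of $\delta n$ indices and $1/(1-2\delta)$ elsewhere. Here $w=\delta/(1-2\delta)$.
- **Sign($a$)**, $a>1$. The weights are $W_i=1+a\varepsilon_i$. Here $w=(a-1)/2$.

For the 0–1 loss, minimizing with weight $-1$ on an observation is the same as flipping its label.

### 2.3. Resampling Penalization

Let $\hat s_m^W$ minimize $P_n^W\gamma$ over $S_m$, and let $\mathbb E_W$ integrate over the weights only. Define
$$q(m)=\mathbb E_W\big[P_n\gamma(\hat s_m^W)-P_n^W\gamma(\hat s_m^W)\big],\qquad q_0(m)=\mathbb E_W\big[P_n\gamma(\hat s_m)-P_n^W\gamma(\hat s_m^W)\big].$$
The first is the quantity used by Efron and Arlot. The second needs only the optimal values. Clearly $q_0\le q$, and $q_0\ge0$ when every $W_i$ has mean one.

**Procedure 1.**

1. Choose a weight distribution and a constant $C>0$.
2. Take $\operatorname{pen}=Cq$ or $\operatorname{pen}=Cq_0$.
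3. Select $\hat m\in\arg\min_m\{P_n\gamma(\hat s_m)+\operatorname{pen}(m)\}$.

The four quantities $C$, $W$, $q$ and $q_0$ involve no knowledge of $P$. Unless stated otherwise, our results hold for both choices at step 2.

## 3. Main results

### 3.1. Oracle inequality

Let $\Delta=\mathbb E_W(P_n-P_n^W)\gamma(s)$. This variable is centered and does not depend on $m$. It vanishes when every $W_i$ has mean one.

**Theorem 1.** *Assume that $\max_i|W_i|\le b$, $w>0$ and $C>1/w$. Put $\theta_0=(w-1/C)/(16b^2)$. For $\eta\in(0,1)$ and $x\ge0$, define*
$$\operatorname{Rem}(\eta,x)=\inf_{0<\theta\le\theta_0}\Big\{\sup_{t\in\bigcup_mS_m}\big[4Cb^2\theta V(t)-\eta\ell(t)\big]+\frac{2C(x+\ln|\mathcal M|)}{\theta n}\Big\}.$$
*With probability at least $1-e^{-x}$,*
$$(1-\eta)\,\ell(\hat s_{\hat m})\le\min_m\big\{\ell(\hat s_m)+\operatorname{pen}(m)-C\Delta-\operatorname{pen}_{\rm id}(m)\big\}+\operatorname{Rem}(\eta,x).\tag{1}$$
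*Moreover,*
$$(1-\eta)\,\mathbb E\,\ell(\hat s_{\hat m})\le\min_m\big\{\ell_m+\mathbb E\operatorname{pen}(m)\big\}+\operatorname{Rem}(\eta,0).\tag{2}$$
*Under* (Am), *with $y=(x+\ln|\mathcal M|)/n$,*
$$\operatorname{Rem}(\eta,x)\le K\big(y^{1/(2-\alpha)}+y\big),\tag{3}$$
*where $K$ depends only on $b,w,C,\eta,h,\alpha$.*

Theorem 1 is proved in Section 7.4. The models may be non-convex, non-nested and of infinite VC dimension. Under (Am), the remainder has the order of the price for choosing among $|\mathcal M|$ fixed predictors.

The next result shows that the penalty never exceeds the local Rademacher complexity by more than a constant factor. Put $e_m(t)=\ell(t)-\ell_m$ and
$$\psi_m(\rho)=\mathbb E\sup\big\{|R_n(\gamma(t)-\gamma(t'))|:\ t,t'\in S_m,\ e_m(t)\vee e_m(t')\le\rho\big\}.$$
Call $r_m\ge1/n$ a *critical radius* if $\psi_m(\rho)\le\sqrt{\rho\,r_m}$ for all $\rho\ge r_m$.

**Proposition 1.** *For any weights with $\mathbb E\max_iW_i^2\le b^2$ and any critical radius $r_m$,*
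$$\mathbb E\,q(m)\le L\big(b^2r_m+b\,\mathbb P(\overline W<3/4)^{1/2}\big).$$

The last term vanishes for Flip, Efr and Rho. For independent weights bounded by $b$, it is at most $Lb^3/n$ by Hoeffding's inequality.

### 3.2. An adaptive classifier

Assume for simplicity that $4$ divides $n$. Taking Flip($1/4$) and $\operatorname{pen}=\frac83q$ gives the following rule, for which $1/w=2<C$.

**Procedure 2.**

1. Fix a set $J$ of $n/4$ indices and flip their labels.
2. For each $m$, let $\tilde s_m$ minimize the number of errors on the modified sample.
3. With the original labels, put
$$\operatorname{pen}(m)=2\,\big(\text{error rate of }\tilde s_m\text{ on }J-\text{error rate of }\tilde s_m\text{ off }J\big).$$
4. Select $\hat m$ as in Procedure 1.

**Theorem 2.** *Consider binary classification under* (Am). *For every $\eta\in(0,1)$, Procedure 2 satisfies*
$$\mathbb E\,\ell(\hat s_{\hat m})\le\min_m\{(1+\eta)\ell_m+K\,T_m\}+K\Big(\frac{1+\ln|\mathcal M|}{n}\Big)^{1/(2-\alpha)},$$
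*where $K$ depends only on $\eta,h,\alpha$, and $T_m$ can be chosen as follows.*

- *If $S_m$ is a VC class, $T_m=(H_m/n)^{1/(2-\alpha)}$.*
- *If the $L^1(P_X)$ bracketing entropy of $S_m$ at each scale $u\in(0,1]$ is at most $A_mu^{-\omega_m}$, with $\omega_m\in(0,1)$, then $T_m=K(A_m,\omega_m)\,n^{-1/(2-\alpha+\alpha\omega_m)}$.*
- *For any other model, $T_m=\infty$.*

With $\kappa=1/\alpha$, the second rate is the minimax rate $n^{-\kappa/(2\kappa+\omega_m-1)}$ of Tsybakov (2004). For polynomial collections it is attained without logarithmic loss. The first rate is minimax up to the logarithm (Massart and Nédélec, 2006). The procedure uses none of $h,\alpha,D_m,\omega_m$.

### 3.3. Nested models

The remainder in Theorem 1 depends on the worst margin in the collection. For nested models, weights of larger variance remove this dependence.

**Theorem 3.** *There is an absolute constant $L_0$ with the following property. Let the models be nested and let $x\ge1$. Use Sign($a$) with $a\ge L_0\sqrt x$ and $C=1$. Then, with probability at least $1-(3+\log_2n)|\mathcal M|^2e^{-x}$,*
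$$\ell(\hat s_{\hat m})\le\min_m\Big\{\ell_m+\frac32\operatorname{pen}(m)\Big\}+\frac{Lx}{n}.\tag{4}$$
*In particular, suppose that each $S_m$ is a VC class of classifiers on which the inequality of* (Am) *holds with its own parameters $(h_m,\alpha_m)$. For $x=2\ln|\mathcal M|+3\ln n$ and $a=L_0\sqrt x$,*
$$\mathbb E\,\ell(\hat s_{\hat m})\le\min_m\Big\{2\ell_m+L\Big(\frac{x^2H_m}{h_m^{\alpha_m}n}\Big)^{1/(2-\alpha_m)}\Big\}.\tag{5}$$

Inequality (4) assumes no margin condition, and its leading constant is one. Inequality (5) is strong margin adaptivity up to logarithmic factors. Arlot and Bartlett (2011) showed that no selection rule has this property for all non-nested collections.

### 3.4. Probabilistic tools

Theorems 1 and 3 rest on the following deviation bound. It says that the resampled supremum pays for the whole search over a model. What remains is the Bernstein term of a single predictor.

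**Proposition 2.** *Let $W,b,C,\theta_0$ be as in Theorem 1, and let $0<\theta\le\theta_0$. Let $S$ be a model and $t_0$ any fixed predictor. Put*
$$u_t=\gamma(t)-\gamma(t_0),\qquad B=\mathbb E_W\sup_{t\in S}(-P_n^Wu_t).$$
*There is a random variable $\xi$ with $\mathbb Ee^{\xi}\le1$ such that, for all $t\in S$,*
$$(P-P_n)u_t\le C\Big[P_nu_t+B+4\theta b^2\operatorname{var}_P(u_t)+\frac{2\xi}{\theta n}\Big].\tag{6}$$

## 4. Comparison of the weights

### 4.1. The classical weights

For exchangeable non-negative weights, put $d=\frac12\mathbb E|W_1-W_2|\in[0,1]$.

A vector is *negatively associated* if nondecreasing functions of disjoint groups of its coordinates have nonpositive covariance. Independent vectors, multinomial vectors and random permutations of a fixed vector have this property (Joag-Dev and Proschan, 1983). Thus part (i) below covers Efr, Rad, Poi and Rho.

**Theorem 4.** *Consider one of the following cases.*

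(i) *The weights are exchangeable, non-negative and negatively associated, with $\mathbb EW_1^2\le v$ and $d\ge d_0>0$ for all $n$. Moreover $C\le n^{1/5}$.*

(ii) *The weights are Loo, and $C$ is arbitrary.*

*For all large $n$, there is a classification problem satisfying* (Am) *with $h=\alpha=1$ and having the following properties. One model consists of a single classifier with error at most $2n^{-1/4}$. Yet, with probability tending to one and however ties are broken,*
$$\ell(\hat s_{\hat m})\ge1-n^{-2}.$$
*In case* (i) *there are two nested models. In case* (ii) *there are $n^3+1$ models.*

The cause is a family of classifiers that memorize the sample and err elsewhere. With non-negative weights, the resample detects them only if its own minimizer happens to be one of them. A negative weight rewards errors, so it forces the resampled supremum to take them into account.

**Corollary.** *Let the weights be independent, with a fixed bounded distribution of mean one. The following are equivalent.*

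1. $\mathbb P(W_1<0)>0$.
2. *There is a constant $C$ such that, for every problem satisfying* (Am),
$$\mathbb E\,\ell(\hat s_{\hat m})\le K\min_m(\ell_m+r_m)+K\big((1+\ln|\mathcal M|)/n\big)^{1/(2-\alpha)},$$
*with $K$ depending only on $h$, $\alpha$ and the weight distribution.*

The first statement implies the second by Theorem 1 and Proposition 1. The converse follows from Theorem 4(i). For $W\equiv1$ the penalty vanishes, and the example of Section 7.7 with $d=1$ still applies.

### 4.2. A correction for the classical weights

On VC classes, the bootstrap misses at most a term of the order of the noiseless rate.

**Theorem 5.** *Consider binary classification with VC models and $n$ even. Let the weights be exchangeable and non-negative with $d>0$, and let $C\ge6/d^2$. For an absolute constant $L_1$, replace $\operatorname{pen}(m)$ by*
$$\operatorname{pen}(m)+\frac{L_1C}{d^2}\,\frac{H_m}{n}.$$
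*Then* (1)–(3) *hold for this penalty, with $b=2$, $\theta_0=d^2/600$ and $\Delta=0$.*

By Proposition 1, corrected Rad and Rho penalties attain the VC rates of Theorem 2. Corrected Efr and Poi penalties attain them up to logarithmic factors.

The correction is needed. In the example of Theorem 4(i), the larger model has VC dimension of order $n$, and its ideal penalty exceeds its resampling penalty by $1-o(1)$.

### 4.3. Size of the signed penalty

**Proposition 3.**

(i) *For all weights and all models, $\mathbb Eq_0(m)\ge w\,\mathbb E\operatorname{pen}_{\rm id}(m)$. For any given weights, $w$ is the largest constant for which this holds in all classification problems.*

(ii) *In classification, let $P_\delta$ be obtained from $P$ by flipping each label with probability $\delta<1/2$. Let the weights be independent, equal to $-1/(1-2\delta)$ with probability $\delta$ and to $1/(1-2\delta)$ otherwise. Then*
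$$\mathbb E_P\operatorname{pen}_{\rm id}(m)\le\frac{\mathbb E_P\,q_0(m)}{w}\le\frac1\delta\,\mathbb E_{P_\delta}\operatorname{pen}_{\rm id}(m).$$

Thus, for every model and every distribution, the signed penalty lies between the ideal penalty and a multiple of the ideal penalty of a slightly noisier problem.

## 5. Practical implementation

Procedure 2 calls the minimization routine twice per model. Theorem 1 also covers an average over any finite list of sets $J$, provided the same list is used for all models. No Monte Carlo error then has to be controlled. Theorem 3 uses the exact expectation over the weights.

Since models are arbitrary, an exponentially large collection can be handled by merging all models of equal complexity, as Arlot (2009, Section 7.2.3) suggested. Theorem 1 applies to the merged collection.

## 6. Discussion

### 6.1. Comparison with other procedures

**Global complexities.** With Flip($\delta$) and $C=1/w$, the penalty $Cq$ equals $2(1-\delta)$ times the gap between the error rates on $J$ and off $J$. At $\delta=1/2$ this is the maximal discrepancy of Bartlett, Boucheron and Lugosi (2002). Flipping a fixed fraction below one half therefore localizes that penalty.

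**Local complexities and the hold-out.** The rates of Theorem 2 are also reached by the hold-out, which trains on part of the sample (Blanchard and Massart, 2006), and by local Rademacher methods (Koltchinskii, 2006). Our contribution is that the plain resampling penalty reaches them for the full-sample minimizers, with one explicit constant. For nested models, Arlot and Bartlett (2011) obtain smaller logarithmic factors than (5) with local Rademacher penalties. Their leading constant is larger than that of (4).

**Offset processes.** The variable $B$ is related to the offset Rademacher complexity of Liang, Rakhlin and Sridharan (2015). Inequality (8) below is a version, for general weights, of the shifted symmetrization of Zhivotovskiy and Hanneke (2018). Kanade, Rebeschini and Vaškevičius (2022) prove upper-tail bounds for offset processes. These works bound risks by distribution-dependent complexities. A penalty must be observable, which also requires a lower-tail bound. Lemma 4 provides it, in the tradition of Klein and Rio (2005) and Boucheron and Massart (2011).

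**Refitting on perturbed data.** Garg, Balakrishnan, Kolter and Lipton (2021) bound the prediction error using randomly labelled points. Wainwright (2025) and Hu and Simchi-Levi (2026) bound the excess risk by refitting on perturbed residuals.

### 6.2. Conclusion

Resampling penalties can be made valid for all bounded contrasts and all models, provided some weights are negative. We do not claim asymptotic equivalence to $\min_m\ell(\hat s_m)$: signed penalties are conservative. Outside classification, negative weights may also destroy the convexity of the minimization problem.

## 7. Proofs

### 7.1. Notation and standard facts

We write $\bar u=u-Pu$. We use the following known results.

**(F1) Contraction.** If the maps $\varphi_i$ are $k$-Lipschitz and the $c_t$ are bounded, then
$$\mathbb E\sup_t\Big\{\sum_i\varepsilon_i\varphi_i(y_{t,i})+c_t\Big\}\le\mathbb E\sup_t\Big\{k\sum_i\varepsilon_iy_{t,i}+c_t\Big\}.$$

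**(F2) Hoffmann-Jørgensen's inequality** (Ledoux and Talagrand, 1991, Theorem 6.20). If $Y=\sup_u|R_nu|$ over functions bounded by one, then $\|Y\|_4\le L(\mathbb EY+1/n)$.

**(F3) VC classes.** Let $Y_\sigma$ be the supremum of $|R_n(\gamma(t)-\gamma(t'))|$ over the pairs in $S_m$ with $\mathbb P(t\ne t')\le\sigma^2$. Then
$$\mathbb EY_\sigma\le L\big(\sigma\sqrt{H_m/n}+H_m/n\big).$$
Indeed, Sauer's lemma, the finite maximal inequality, symmetrization and (F1) give $\mathbb EY_\sigma\le L\sqrt{(H_m/n)(\sigma^2+8\mathbb EY_\sigma)}$. Also, $S_m$ has an $L^1(P_X)$ net of radius $\rho\le1$ and size at most $e(D_m+1)(2e/\rho)^{D_m}$ (Haussler, 1995).

**(F4) Bracketing** (van der Vaart and Wellner, 1996, Lemma 3.4.2). Under the entropy condition of Theorem 2, for $\sigma\le1$,
$$\mathbb EY_\sigma\le K(A_m,\omega_m)\big(\sigma^{1-\omega_m}n^{-1/2}+\sigma^{-2\omega_m}n^{-1}\big).$$

We also use Hölder's inequality in the following form. If $U$ and $Z$ are independent, then
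$$\ln\mathbb E_Z\exp(\mathbb E_UF(U,Z))\le\mathbb E_U\ln\mathbb E_Z\exp F(U,Z).\tag{7}$$

### 7.2. Concentration with offsets

**Lemma 4.** *Let $t$ range over a countable set. Let the $g_{t,i}$ be centered functions of oscillation at most $\Lambda$, and let the $c_t$ be bounded. If $\lambda\in\mathbb R$ and $|\lambda|\Lambda\le1/4$, then*
$$\ln\mathbb E\exp\Big(\lambda\sup_t\Big\{\sum_ig_{t,i}(Z_i)+c_t\Big\}\Big)\le\lambda\,\mathbb E\sup_t\Big\{\sum_i\big[(1+4\lambda\Lambda)g_{t,i}(Z_i)+2\lambda\operatorname{var}g_{t,i}\big]+c_t\Big\}.$$

*Proof.* By bounded convergence, we may assume the index set finite.

First let $n=1$. Put $\kappa=1+4\lambda\Lambda\ge0$ and
$$\phi=\max_t(g_t+c_t),\qquad\tilde\phi=\max_t(\kappa g_t+2\lambda\operatorname{var}g_t+c_t).$$
The oscillation of $\phi$ is at most $\Lambda$. Since $e^y\le1+y+y^2$ for $|y|\le1$,
$$\ln\mathbb Ee^{\lambda\phi}\le\lambda\mathbb E\phi+\lambda^2\operatorname{var}\phi.$$
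For each $t$, the function $\phi-g_t-c_t$ is non-negative, has oscillation at most $2\Lambda$, and has mean $\mathbb E\phi-c_t$. Its variance is therefore at most $2\Lambda(\mathbb E\phi-c_t)$. Hence $\operatorname{var}\phi\le2\operatorname{var}g_t+4\Lambda(\mathbb E\phi-c_t)$, and for every $t$,
$$\ln\mathbb Ee^{\lambda\phi}\le\lambda\big[\kappa\,\mathbb E\phi-4\lambda\Lambda c_t+2\lambda\operatorname{var}g_t\big].$$
We average this inequality over a random index $t(Z)$.

- If $\lambda>0$, let $t(Z)$ attain $\phi(Z)$. Then $\mathbb E\phi=\mathbb E[g_{t(Z)}(Z)+c_{t(Z)}]$, so the averaged bracket is at most $\mathbb E\tilde\phi$.
- If $\lambda<0$, let $t(Z)$ attain $\tilde\phi(Z)$. Then $\mathbb E\phi\ge\mathbb E[g_{t(Z)}(Z)+c_{t(Z)}]$, so the averaged bracket is at least $\mathbb E\tilde\phi$.

In both cases $\ln\mathbb Ee^{\lambda\phi}\le\lambda\mathbb E\tilde\phi$.

For general $n$, let $F_k$ be the supremum in which only the first $k$ summands are modified as on the right-hand side. Put $M_k=\mathbb E[F_k\mid Z_{k+1},\dots,Z_n]$. Apply (7) with $U=(Z_1,\dots,Z_{k-1})$, and then the case $n=1$ to $Z_k$. This gives
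$$\mathbb E[e^{\lambda M_{k-1}}\mid Z_{k+1},\dots,Z_n]\le e^{\lambda M_k}.$$
Iterating from $k=1$ to $n$ proves the lemma. ∎

### 7.3. Proof of Proposition 2

For $\kappa\ge0$ and bounded $c_t$, we claim that
$$\mathbb E\sup_t\Big\{-\kappa\sum_iW_i\bar u_t(Z_i)-n\overline W\,Pu_t+c_t\Big\}\ge\mathbb E\sup_t\Big\{-\kappa(1+w)\sum_i\bar u_t(Z_i)-nPu_t+c_t\Big\}.\tag{8}$$
Permuting the weights at random does not change the left side. We may therefore assume $\mathbb E\max(W_i,0)=1+w$ for every $i$. Given $W$, integrate inside the supremum over those $Z_i$ with $W_i<0$. By Jensen's inequality this can only decrease the expectation, and it removes the corresponding centered terms. Then integrate over $W$ inside the supremum. This proves (8).

Put $\mu=1+1/C$ and $v_t=\operatorname{var}_P(u_t)$. Note that $\mu<1+w\le b$. Define
$$G(y)=\mathbb E\sup_t\Big\{-y\sum_i\bar u_t(Z_i)-nPu_t-2\theta nb^2v_t\Big\}.$$
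The function $G$ is convex and, by Jensen's inequality, minimal at zero. It is thus nondecreasing on $[0,\infty)$.

For fixed $W$, apply Lemma 4 to $\sup_t(-nP_n^Wu_t)$ with $\lambda=-\theta$ and $\Lambda=2b$. This is allowed since $\theta_0\le1/(16b)$. Using $\sum_iW_i^2\le nb^2$ and (7),
$$\ln\mathbb Ee^{-\theta nB}\le-\theta\,\mathbb E\sup_t\Big\{-(1-8b\theta)\sum_iW_i\bar u_t(Z_i)-n\overline WPu_t-2\theta nb^2v_t\Big\}.\tag{9}$$
By (8), the right side is at most $-\theta G\big((1-8b\theta)(1+w)\big)$.

Next let
$$U=\sup_t\Big\{-\mu\sum_i\bar u_t(Z_i)-nPu_t-4\theta nb^2v_t\Big\}.$$
Lemma 4 with $\lambda=\theta$ and $\Lambda=2b$ gives
$$\ln\mathbb Ee^{\theta U}\le\theta G\big(\mu(1+8b\theta)\big).\tag{10}$$

The condition $\theta\le\theta_0$ implies
$$\mu(1+8b\theta)\le\mu+8b^2\theta\le1+w-8b^2\theta\le(1-8b\theta)(1+w).$$
By the Cauchy–Schwarz inequality, $\xi=\frac\theta2(U-nB)$ therefore satisfies $\mathbb Ee^\xi\le1$. Finally, for every $t$,
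$$B+\frac{2\xi}{\theta n}=\frac Un\ge\frac1C(P-P_n)u_t-P_nu_t-4\theta b^2v_t,$$
which is (6). ∎

### 7.4. Proofs of Theorem 1 and Proposition 3

*Theorem 1.* Apply Proposition 2 to $S_m$ with $t_0=s$, and denote the resulting variables by $B_m$ and $\xi_m$. From the definitions,
$$P_nu_{\hat s_m}+B_m=q_0(m)-\Delta.\tag{11}$$
Since $Cq_0\le\operatorname{pen}$, inequality (6) at $t=\hat s_{\hat m}$ gives
$$\ell(\hat s_{\hat m})\le\min_m\{P_nu_{\hat s_m}+\operatorname{pen}(m)\}-C\Delta+4Cb^2\theta V(\hat s_{\hat m})+\frac{2C}{\theta n}\max_m\xi_m.$$
We have $\mathbb E\exp(\max_m\xi_m)\le|\mathcal M|$. Hence $\mathbb E\max_m\xi_m\le\ln|\mathcal M|$, and $\max_m\xi_m\le x+\ln|\mathcal M|$ with probability at least $1-e^{-x}$. Moreover,
$$P_nu_{\hat s_m}=\ell(\hat s_m)-\operatorname{pen}_{\rm id}(m),\qquad\mathbb EP_nu_{\hat s_m}\le\ell_m,\qquad\mathbb E\Delta=0.$$
Subtract $\eta\ell(\hat s_{\hat m})$ and optimize the deterministic parameter $\theta$. This gives (1) and (2).

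For (3), if $\alpha=1$, take $\theta=\min\{\theta_0,\eta h/(4Cb^2)\}$, which makes the supremum nonpositive. If $\alpha<1$, the supremum is at most $K\theta^{1/(1-\alpha)}$. Take $\theta=\min\{\theta_0,y^{(1-\alpha)/(2-\alpha)}\}$, or let $\theta\to0$ if $y=0$. ∎

*Proposition 3.* Take $t_0=s$, $\kappa=1$ and $c_t=0$ in (8), and evaluate its right side at $\hat s_m$. This gives $\mathbb EB_m\ge w\,\mathbb E\operatorname{pen}_{\rm id}(m)-\mathbb EP_nu_{\hat s_m}$. The inequality in (i) follows from (11).

For sharpness, let $X$ be uniform on $N$ points and let $Y=0$. Let $S_m$ consist of the classifiers with at most $n$ zeros. Then $P_n\gamma(\hat s_m)=0$ and $q_0(m)\le w$, whereas $\operatorname{pen}_{\rm id}(m)\ge1-n/N$. Let $N\to\infty$.

For (ii), flip the labels where $W_i<0$. The resulting sample has distribution $P_\delta$; call its empirical measure $\tilde P_n$. With $k=1/(1-2\delta)$,
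$$\mathbb E\min_tP_n^W\gamma(t)=k\big(\mathbb E\min_t\tilde P_n\gamma(t)-\delta\big),\qquad\mathbb EP_n\gamma(\hat s_m)\le\inf_tP\gamma(t)=k\big(\inf_tP_\delta\gamma(t)-\delta\big).$$
Subtracting gives $\mathbb Eq_0(m)\le k\,\mathbb E_{P_\delta}\operatorname{pen}_{\rm id}(m)$, and $w=k\delta$. ∎

### 7.5. Proofs of Proposition 1 and Theorem 2

*Proposition 1.* Write $r=r_m$ and $e=e_m$. Choose $t_0\in S_m$ with $e(t_0)\le r$, and put $u_t=\gamma(t)-\gamma(t_0)$ and $W'=2W-1$. Since $P_n^Wu_{\hat s_m^W}\le0$,
$$\mathbb Eq(m)=\mathbb E(P_n-P_n^W)u_{\hat s_m^W}\le\mathbb E\sup_t(-P_n^{W'}u_t).$$

Fix $W$ and put $b_W=1\vee\max_i|W_i|$, so that $|W_i'|\le3b_W$. If $\overline W<3/4$, bound the supremum by $3b_W$. Otherwise $\overline{W'}\ge1/2$, and
$$-\overline{W'}Pu_t\le-e(t)/2+3b_Wr.$$
Symmetrization and (F1) then bound the conditional expectation of the supremum by
$$3b_Wr+\tfrac12\,\mathbb E\sup_t\{kR_nu_t-e(t)\},\qquad k=12b_W.$$

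Let $\rho_j=2^jk^2r$ and $Y_j=\sup_{e(t)\le\rho_j}|R_nu_t|$. By (F2), $\|Y_j\|_4\le L\sqrt{\rho_jr}$. Since $(y-c)_+\le y^4/c^3$ for $y\ge0$ and $c>0$,
$$\mathbb E\sup_t\{kR_nu_t-e(t)\}\le k\,\mathbb EY_0+\sum_{j\ge1}\mathbb E(kY_j-\rho_{j-1})_+\le k^2r+L\sum_{j\ge1}\frac{k^4r^2}{\rho_j}\le Lk^2r.$$
Integrate over $W$, using $\mathbb Eb_W^2\le2b^2$ and the Cauchy–Schwarz inequality. ∎

*Theorem 2.* Let $\tau\in(0,1]$ and $\rho\ge r\ge\tau\ell_m$. If $e_m(t)\le\rho$, then $\ell(t)\le2\rho/\tau$. By (Am), the pairs in the definition of $\psi_m(\rho)$ satisfy
$$\mathbb P(t\ne t')\le4\big(\rho/(\tau h)\big)^\alpha.$$

For a VC model, put $y=(\tau h)^{-\alpha}H_m/n$. Then (F3) gives $\psi_m(\rho)\le L(\rho^{\alpha/2}\sqrt y+y)$. Since $\alpha\le1$, a critical radius is
$$r_m=\tau\ell_m+L\big((\tau h)^{-\alpha}H_m/n\big)^{1/(2-\alpha)}.\tag{12}$$
When $y>1$, this follows instead from $\psi_m\le1$.

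In the bracketing case, write $\omega=\omega_m$. Any $r\ge1$ is a critical radius, and for $r<1$, (F4) gives
$$\psi_m(\rho)\le K\big(\rho^{\alpha(1-\omega)/2}n^{-1/2}+r^{-\omega}n^{-1}\big).$$
Since $2-\alpha+\alpha\omega\ge1+\omega$, a critical radius is $r_m=\tau\ell_m+Kn^{-1/(2-\alpha+\alpha\omega)}$.

Insert these radii in Proposition 1, then in (2) and (3). Choose $\tau$ and the parameter $\eta$ of Theorem 1 small enough. The term $y$ in (3) can be absorbed because $\ell\le1$. ∎

### 7.6. Proof of Theorem 3

Fix a model $S$ and $t_0\in S$. Put $u_t=\gamma(t)-\gamma(t_0)$ and $\hat e(t)=P_n\gamma(t)-\min_SP_n\gamma$, and let $q_0$ refer to $S$.

**Lemma 5.** *Use Sign($a$) with $a\ge L_0\sqrt x$ and $x\ge1$. With probability at least $1-(3+\log_2n)e^{-x}$, every $t\in S$ with $Pu_t\ge0$ satisfies*
$$Pu_t\le\tfrac54\hat e(t)-\tfrac34\hat e(t_0)+\tfrac14q_0+Lx/n.$$

*Proof.* We may assume $a\ge6$. Put $\Gamma=q_0+\hat e(t)+\hat e(t_0)$. Observe that
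$$B=\mathbb E_\varepsilon\sup_{t'}\{aR_nu_{t'}-P_nu_{t'}\}=q_0+\hat e(t_0).$$

*Step 1: deviations.* Apply Proposition 2 with $b=2a$, $C=6/a$ and $\theta=\tau/a$. As $w\ge a/3$, every $\tau\le1/384$ is allowed. With probability at least $1-e^{-x}$, for all $t$,
$$(P-P_n)u_t\le\frac{6\Gamma}a+96\tau Pu_t^2+\frac{12x}{\tau n}.$$
Take a union bound over $\tau=2^{-j}/384$ for $0\le j\le\lceil\log_2n\rceil$. Optimizing over this grid gives
$$(P-P_n)u_t\le\frac{6\Gamma}a+L\sqrt{\frac{xPu_t^2}n}+\frac{Lx}n.\tag{13}$$

*Step 2: from the true to the empirical second moment.* Put $g_t=u_t^2+u_t$. Apply Proposition 2 to the contrast $(1+g_t)/3\in[0,1]$, with Sign(2), $b=3$, $C=4$ and $\theta=1/576$. With probability at least $1-e^{-x}$, for all $t$,
$$Pg_t\le5P_ng_t+4\,\mathbb E_\varepsilon\sup_{t'}\{2R_ng_{t'}-P_ng_{t'}\}+\tfrac1{12}\operatorname{var}_P(g_t)+Lx/n.$$
We have $g_{t'}\ge u_{t'}$, and $y\mapsto y^2+y$ is 3-Lipschitz on $[-1,1]$. By (F1) and $a\ge6$, the expected supremum is at most $B$. Also,
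$$\operatorname{var}_P(g_t)\le4Pu_t^2,\qquad P_ng_t\le P_nu_t^2+\hat e(t).$$
If $Pu_t\ge0$, then $Pu_t^2\le Pg_t$. Hence
$$Pu_t^2\le L\big(P_nu_t^2+\Gamma+x/n\big).\tag{14}$$

*Step 3: the penalty controls the empirical second moment.* Restrict the supremum defining $B$ to $\{t_0,t\}$. Khintchine's inequality gives
$$B\ge\mathbb E_\varepsilon(aR_nu_t-P_nu_t)_+\ge\frac a{2\sqrt2}\sqrt{\frac{P_nu_t^2}n}-\hat e(t).$$
Thus $\sqrt{P_nu_t^2/n}\le3\Gamma/a$.

Combining this with (13) and (14),
$$(P-P_n)u_t\le L\Big(\frac{\sqrt x}a\,\Gamma+\sqrt{\frac{x\Gamma}n}+\frac xn\Big).$$
For $L_0$ large enough, the right side is at most $\Gamma/4+Lx/n$. Since $P_nu_t=\hat e(t)-\hat e(t_0)$, the lemma follows. ∎

Choose $t_m\in S_m$ with $\ell(t_m)\le\ell_m+1/n$. Apply Lemma 5 with $S=S_{m'}$ and $t_0=t_m$, for all pairs with $S_m\subset S_{m'}$.

Fix $m$ and put $t=\hat s_{\hat m}$. We may assume $\ell(t)\ge\ell(t_m)$. Recall that $0\le q_0\le\operatorname{pen}$.

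- If $S_{\hat m}\subset S_m$, take $S=S_m$. The definition of $\hat m$ gives $\hat e(t)\le\operatorname{pen}(m)$. Hence $\ell(t)-\ell(t_m)\le\frac32\operatorname{pen}(m)+Lx/n$.
- If $S_m\subset S_{\hat m}$, take $S=S_{\hat m}$. Then $\hat e(t)=0$ and $\hat e(t_m)\ge\operatorname{pen}(\hat m)-\operatorname{pen}(m)$. Hence $\ell(t)-\ell(t_m)\le\frac34\operatorname{pen}(m)+Lx/n$.

This proves (4).

For (5), take expectations; the exceptional event contributes at most $L/n$. Proposition 1 gives $\mathbb E\operatorname{pen}(m)\le Lxr_m+Lx^{3/2}/n$. Formula (12) uses the margin condition on $S_m$ only. Apply it with $\tau=1/(Lx)$ for a large enough $L$. The terms of order $x^{3/2}/n$ are absorbed in (5), since $\ell\le1$. ∎

### 7.7. Proof of Theorem 4

Let $X$ be uniform on $\mathcal X=\mathbb Z/n^3\mathbb Z$ and let $Y=0$. Then $s=0$, $\gamma(t,Z)=t(X)$, and (Am) holds with $h=\alpha=1$. The $X_i$ are distinct with probability at least $1-1/(2n)$.

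Let $t_1$ be the indicator of a set $I_0$ of $\lceil n^{11/4}\rceil$ points, and let $S_1=\{t_1\}$. This model has zero penalty and error at most $2n^{-1/4}$. With probability tending to one, its criterion is at least $n^{-1/4}/2$.

**Case (i).** Put $j=\lceil\sqrt n\rceil$. Choose disjoint subsets $I_1,I_2$ of $I_0$ with
$$|I_1|=2jn^2,\qquad|I_2|=\lfloor(1-d/2)jn^2\rfloor.$$
Define
$$\mathcal G=\{\mathbf 1_{I_1\setminus A}:|A|\le j\},\qquad\mathcal F=\{\mathbf 1_{\mathcal X\setminus A}:|A|\le n,\ A\cap I_2=\emptyset\},$$
and let $S_2=\{t_1\}\cup\mathcal G\cup\mathcal F$.

Let $N_1,N_2$ count the observations in $I_1,I_2$. By Chebyshev's inequality, with probability tending to one,
$$|N_1-2j|\le dj/8,\qquad|N_2-(1-d/2)j|\le dj/8.$$
We work on the intersection of these events.

The smallest number of errors in $\mathcal F$ is $N_2\le(1-3d/8)j$. In $\mathcal G$ it is $N_1-j\ge(1-d/8)j$. The classifier $t_1$ makes at least $N_1+N_2$ errors. Hence $\hat s_2\in\mathcal F$ and $\ell(\hat s_2)\ge1-n^{-2}$.

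We now show that the resample prefers $\mathcal G$. Form $\min\{j,\lfloor N_1/2\rfloor\}$ disjoint pairs among the observations in $I_1$. At most $dj/8+1$ observations remain unpaired. Some member of $\mathcal G$ is correct on the heavier point of each pair. Its weighted number of errors is
$$Q_1=\sum_{\text{pairs }\{i,i'\}}\min(W_i,W_{i'})+\sum_{i\text{ unpaired}}W_i.$$
Because the weights are non-negative, every member of $\mathcal F\cup\{t_1\}$ has a weighted number of errors at least
$$Q_2=\sum_{X_i\in I_2}W_i.$$

Since $\mathbb E\min(W_1,W_2)=1-d$,
$$\mathbb E_WQ_1\le(1-7d/8)j+1,\qquad\mathbb E_WQ_2\ge(1-5d/8)j.$$
For large $n$ these means differ by at least $dj/8$. Negative association gives $\operatorname{var}_WQ_1\le3jv$ and $\operatorname{var}_WQ_2\le jv$. Therefore
$$\mathbb P_W(\hat s_2^W\notin\mathcal G)\le\mathbb P_W(Q_1\ge Q_2)\le\frac{512v}{d^2j}.$$

Members of $\mathcal G$ have empirical error at most $3j/n$. Thus
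$$q(2)\le\mathbb E_WP_n\gamma(\hat s_2^W)\le\frac{3j}n+\frac{512v}{d^2j}=O(n^{-1/2}).$$
As $C\le n^{1/5}$, the criterion of $S_2$ is $O(n^{-3/10})$. This is smaller than the criterion of $S_1$, so $\hat m=2$.

**Case (ii).** We use a checksum construction, an idea borrowed from Aden-Ali, Cherapanamjeri, Shetty and Zhivotovskiy (2023). For each $k\in\mathcal X$, add the model
$$S'_k=\Big\{\mathbf 1_{\mathcal X\setminus A}:|A|=n,\ \sum_{z\in A}z=k\Big\}.$$
Take $k=\sum_iX_i$. Any $n-1$ observations, together with $k$, determine the remaining one. The full-sample minimizer and all leave-one-out minimizers in $S'_k$ therefore correspond to $A=\{X_1,\dots,X_n\}$.

The empirical risk and the penalty of $S_k'$ both vanish, so $S_1$ is not selected. Every classifier in every other model has error $1-n^{-2}$. ∎

### 7.8. Proof of Theorem 5

The next lemma uses Lindeberg's replacement method with a smoothed maximum, as in Chatterjee (2005). The remainder is absorbed by a small surplus of variance.

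**Lemma 6.** *Let $T$ be finite. Let the $g_t$ be centered, with $|g_t-g_{t'}|\le2$ for all $t,t'$. For $\mathbf a\in[0,2]^2$, put*
$$\Phi(\mathbf a)=\mathbb E\max_{t\in T}\Big\{\sum_{k=1}^{n/2}\big[a_1g_t(Z_{2k-1})+a_2g_t(Z_{2k})\big]+c_t\Big\}.$$
*If $\beta>0$, $\mathbf a'\in[0,2]^2$ and $\|\mathbf a'\|_2^2\le e^{-16\beta}\|\mathbf a\|_2^2$, then $\Phi(\mathbf a')\le\Phi(\mathbf a)+\beta^{-1}\ln|T|$.*

*Proof.* The function $F(y)=\beta^{-1}\ln\sum_te^{\beta y_t}$ lies between $\max_ty_t$ and $\max_ty_t+\beta^{-1}\ln|T|$. It suffices to show that replacing $\mathbf a'$ by $\mathbf a$ in one pair does not decrease $\mathbb EF$.

Condition on the other pairs, and let $y$ be their contribution plus $c$. Let $U$ be the contribution of the chosen pair. Let $\nu_\tau$ be the probability on $T$ proportional to $e^{\beta(y_t+\tau U_t)}$. Taylor's formula gives
$$F(y+U)=F(y)+\nu_0(U)+\beta\int_0^1(1-\tau)\operatorname{var}_{\nu_\tau}(U)\,d\tau.$$
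The oscillation of $t\mapsto U_t$ is at most 8. So $d\nu_\tau/d\nu_0$ lies in $[e^{-8\beta},e^{8\beta}]$, and the variances under $\nu_\tau$ and $\nu_0$ are within the same factors of each other.

By independence and centering,
$$\mathbb E\nu_0(U)=0,\qquad\mathbb E\operatorname{var}_{\nu_0}(U)=\|\mathbf a\|_2^2\,Q,\qquad\text{where }Q=\mathbb E\operatorname{var}_{\nu_0}(g_\cdot(Z)).$$
Thus $\mathbb EF(y+U)-F(y)$ is at least $\frac\beta2e^{-8\beta}\|\mathbf a\|_2^2Q$. With $\mathbf a'$ in place of $\mathbf a$, it is at most $\frac\beta2e^{8\beta}\|\mathbf a'\|_2^2Q$. The assumption concludes the proof. ∎

Let $\tilde W$ equal $(1+d,1-d)$ or $(1-d,1+d)$ on each consecutive pair of indices, independently and with equal probabilities. By exchangeability, $W$ can be generated by sorting each of its pairs and then choosing the order in each pair by a fair coin. Its conditional mean given the coins is $\tilde W$. By Jensen's inequality, the variable $B$ associated with $W$ is at least the variable $B$ associated with $\tilde W$.

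Take $S=S_m$, $t_0=s$, $b=2$, $\mu=1+1/C$ and $\theta\le d^2/600$. The derivations of (9), applied to $\tilde W$, and of (10) remain valid. They give
$$\ln\mathbb Ee^{-\theta nB}\le-\theta\Phi_S(\mathbf a),\qquad\ln\mathbb Ee^{\theta U}\le\theta\Phi_S(\mathbf a').$$
Here $\Phi_S$ is defined as in Lemma 6 with index set $S$, and
$$g_t=-\bar u_t,\qquad c_t=-n\ell(t)-8\theta nV(t),$$
$$\mathbf a=(1-16\theta)(1+d,1-d),\qquad\mathbf a'=\mu(1+16\theta)(1,1).$$
The condition of Lemma 6 holds with $\beta=d^2/100$, because
$$2/C+96\theta+16\beta\le0.66\,d^2\le\ln(1+d^2).$$

By (F3), $S$ has a net $T$ of radius $\rho=\min\{1,D_m/n\}$ with $\ln|T|\le LH_m$. Replacing $t$ by a nearest point of $T$ changes $c_t$ by at most $Ln\rho\le LH_m$. By symmetrization and (F3), the expected maximal change in the centered sum is at most $L(\sqrt{n\rho H_m}+H_m)\le LH_m$. Consequently,
$$\Phi_S(\mathbf a')\le\Phi_T(\mathbf a')+LH_m\le\Phi_T(\mathbf a)+\frac{L_1H_m}{d^2}\le\Phi_S(\mathbf a)+\frac{L_1H_m}{d^2}.$$

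Hence $\xi=\frac\theta2(U-nB-L_1H_m/d^2)$ satisfies $\mathbb Ee^\xi\le1$. So (6) holds with $B$ replaced by $B+L_1H_m/(d^2n)$. The proof of Theorem 1 then applies to the corrected penalty without change. ∎
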